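\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=2.54cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\core}{core}

\title{Finding Induced Subgraphs without Minimal Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fomin and Villanger used potential maximal cliques to find a maximum induced subgraph of treewidth at most $t$ in an $n$-vertex graph in time $1.7347^n n^{\cO(t)}$. We give two faster algorithms. For every fixed $t$, we reduce the problem to roughly $3^{n/3}$ instances of 3-SAT of linear size. With the subexponential algorithms for 3-SAT announced in October 2026, this yields running time $\cO(1.4423^n)$. The same bound holds for finding a maximum induced subgraph in any proper minor-closed class. Our second algorithm does not rely on 3-SAT and runs in time $\cO(1.6181^n)$ for every $t=o(\sqrt n)$. It also solves induced subgraph isomorphism for patterns excluding a fixed minor. Finally, we construct graphs with $\Omega(1.5157^n)$ potential maximal cliques.
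\end{abstract}

\section{Introduction}

Many graph problems ask for a largest vertex set of a graph $G$ that induces a member of some class $\cP$. When $\cP$ consists of the graphs of treewidth at most $t$, the case $t=0$ is \textsc{Maximum Independent Set}. The case $t=1$ is \textsc{Maximum Induced Forest}, the complement of \textsc{Feedback Vertex Set}. Trying all subsets takes $2^n$ steps, and the question is how far the base can be lowered.

For general $t$, Fomin and Villanger \cite{FV10} obtained running time $1.7347^n n^{\cO(t)}$ by dynamic programming over the potential maximal cliques of $G$. Fomin, Todinca, and Villanger extended this bound to induced planar subgraphs \cite{FTV11}, and to subgraphs of bounded treewidth with a property expressible in counting monadic second-order logic (CMSO) \cite{FTV15}. In all these results the base comes from an upper bound on the number of potential maximal cliques. It was asked in \cite{FV10} whether this number is at most roughly $3^{n/3}$, which would give algorithms with the same running time. Gaspers and Mackenzie \cite{GM} showed that it is not. It was also asked in \cite{FV10} whether the method extends to classes excluding a fixed minor.

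In October 2026, two independent preprints \cite{OpenAI,Claude} announced algorithms solving 3-SAT in subexponential time. By \cite{IPZ}, this gives a subexponential algorithm for $t=0$. Kundu et al.\ \cite{Kundu} have since given a randomized subexponential algorithm for \textsc{Feedback Vertex Set}, that is, for $t=1$; see also Wu and Wang \cite{WW}. Such consequences are not automatic, because global conditions like connectivity have no evident encoding by formulas of linear size \cite{Gaspers}. For $t\ge 2$, and for planar subgraphs, we know of no earlier bound better than $\cO(1.7347^n)$.

Our first result reaches the running time hoped for in \cite{FV10} by a different route.

\begin{itemize}
\item Let $\cP$ be a proper minor-closed class, or a CMSO-definable class of bounded treewidth. For every $\eps>0$, finding a maximum induced subgraph in $\cP$ reduces to $\cO(3^{n/3}2^{\eps n})$ instances of 3-SAT of size $\cO(n)$. By \cite{OpenAI,Claude}, the problem is thus solvable in time $\cO(1.4423^n)$ (Section~\ref{sec:main}).
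\end{itemize}

The idea is to cut the unknown solution into pieces of constant size by guessing a small set $X$ of its vertices. A formula of linear size can choose the pieces. To decide whether the result belongs to $\cP$, however, we need to know which vertices of $X$ are attached to a common piece. This information is carried by a union of few induced paths, and there are only about $3^{n/3}$ such unions.

The reduction is unconditional. The running time depends on the announced 3-SAT algorithms, which we use as a black box and have not verified. Our second result is independent of them, and it allows $t$ to grow.

\begin{itemize}
\item For every $t=o(\sqrt n)$, a maximum induced subgraph of treewidth at most $t$ can be found in time $\cO(1.6181^n)$ (Section~\ref{sec:packing}). Within the same time one can decide whether $G$ has an induced subgraph isomorphic to a given graph excluding a fixed minor (Section~\ref{sec:iso}).
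\end{itemize}

Finally, in Section~\ref{sec:pmc} we construct graphs with $\Omega(1.5157^n)$ potential maximal cliques. The lower bound of \cite{GM} has base below $1.46$. Hence no algorithm that lists all potential maximal cliques can come close to our first bound.

Several ingredients are borrowed. Cutting a graph into small pieces goes back to Lipton and Tarjan \cite{LT}. Exchanging pieces for equivalent ones is the protrusion technique of \cite{Meta}. Our degree reduction follows the fingerprint method of Kleitman and Winston \cite{KW}; see \cite{Novotna} for high-degree branching in the search for sparse induced subgraphs. The counting in Lemma~\ref{le:packing} adapts the bound on the number of minimal separators from \cite{FV12,GM}.

\section{Preliminaries}

Graphs are finite and simple, and $G=(V,E)$ has $n$ vertices. For $A\subseteq V$, the set $N(A)$ consists of the vertices outside $A$ with a neighbor in $A$, and $N[A]=A\cup N(A)$. A set is \emph{connected} if it induces a connected graph, and we identify components with their vertex sets. Sets $A$ and $B$ are \emph{anticomplete} if $N[A]\cap B=\emptyset$. We write $\tw(G)$ for the treewidth of $G$. The number of subsets of $V$ of size at most $r$ is denoted by $\binom{n}{\le r}$. For $0<\gamma\le 1/2$ we have $\binom n{\le\gamma n}=2^{\cO(\gamma\log(1/\gamma)n)}$.

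The following announced result is used only in Corollary~\ref{cor:main}.

\begin{theorem}[\cite{OpenAI,Claude}]\label{th:sat}
For every $\delta>0$, satisfiability of a 3-CNF formula with $N$ variables and length $L$ can be decided in time $2^{\delta N}L^{\cO(1)}$.
\end{theorem}

We need two facts about graphs excluding a minor. The second follows from the separator theorem of \cite{AST} by the recursion of \cite{LT}.

\begin{theorem}[\cite{Mader,AST,LT}]\label{th:minor}
For every $h$ there is an integer $c$ such that every $K_h$-minor-free graph $H$ with $N$ vertices has at most $cN$ edges. Moreover, for every $q\ge1$ one can delete at most $cN/\sqrt q$ vertices from $H$ so that every remaining component has at most $q$ vertices.
\end{theorem}

The next lemma is also known (see \cite{Gaj}), and we include the short proof.

\begin{lemma}\label{le:nbhd}
Let $H$ be $K_h$-minor-free, let $X\subseteq V(H)$, and let $\cE$ be the set of all neighborhoods $N(D)$ of components $D$ of $H\sm X$. Then $\sum_{S\in\cE}|S|=\cO(|X|)$, where the constant depends only on $h$.
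\end{lemma}

\begin{proof}
We may discard the empty set from $\cE$. For each $S\in\cE$ fix a component $D_S$ with $N(D_S)=S$. Start with the graph $H[X]$ and go through the sets $S$. If $S$ contains two vertices that are nonadjacent in the current graph, add an edge between them. This edge can be obtained by contracting $D_S$, so the final graph is a minor of $H$. Hence at most $c|X|$ sets add an edge. All other sets are cliques of the final graph, which is $2c$-degenerate and so has at most $2^{2c}|X|$ nonempty cliques. Thus $|\cE|=\cO(|X|)$. Contracting every $D_S$ to a single vertex now shows that $\sum_S|S|\le c(|X|+|\cE|)$.
\end{proof}

We also use a standard fact about rooted trees. Closing a set of $k$ marked nodes under least common ancestors gives at most $2k$ marked nodes. After this closure, every component of unmarked nodes is adjacent to at most two marked ones.

A graph class $\cP$ is \emph{admissible} if
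\begin{itemize}
\item[(a)] $\cP$ consists of the graphs of treewidth at most $t$ that satisfy a CMSO sentence, where $t$ and the sentence are fixed, or
\item[(b)] $\cP$ is minor-closed and does not contain all graphs.
\end{itemize}
In both cases the graphs of $\cP$ exclude some $K_h$ as a minor. The class of all graphs of treewidth at most $t$ falls under both.

Let $J$ be a graph on the vertex set $\{1,\dots,b\}$. A \emph{$J$-graph} is a graph containing $J$ as an induced subgraph. For $J$-graphs $H_1$ and $H_2$, the graph $H_1\oplus H_2$ is obtained from their disjoint union by identifying the two copies of $J$. We call $H_1$ and $H_2$ \emph{equivalent} if
\[
H_1\oplus H\in\cP\iff H_2\oplus H\in\cP\qquad\text{for every $J$-graph $H$.}
\]
The equivalence classes are called \emph{types}. They form a commutative monoid under $\oplus$, whose identity is the type of $J$. Let $\tau(b)$ be the maximum number of types over all $J$ with $b$ vertices.

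\begin{theorem}\label{th:types}
Let $\cP$ be admissible.
\begin{enumerate}
\item Membership in $\cP$ is decidable in polynomial time {\rm\cite{Bod,Cou,RS95,RS04}}.
\item The number $\tau(b)$ is finite for every $b$ {\rm\cite{Cou,RS04}}.
\item In case {\rm(b)}, for $b\ge1$, every $J$-graph in $\cP$ is equivalent to a $J$-graph with $\cO(b)$ vertices {\rm(Baste, Sau, and Thilikos \cite{BST})}.
\end{enumerate}
\end{theorem}

In case (b), the small graph in the third item is itself in $\cP$, so it has $\cO(b)$ edges. The $J$-graphs outside $\cP$ form at most one type. Therefore
\begin{equation}\label{eq:types}
\log\tau(b)=\cO(b\log(b+1))\qquad\text{in case (b), for } b\ge1.
\end{equation}

\section{Induced subgraph of bounded treewidth or excluding a minor}\label{sec:main}

We begin with the step that determines the base of the running time. It extends the familiar branching for induced paths.

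\begin{lemma}\label{le:paths}
The sets $P\subseteq V$ for which $G[P]$ is a disjoint union of at most $r$ paths can be listed in time $3^{n/3}\binom n{\le r}^2n^{\cO(1)}$.
\end{lemma}

\begin{proof}
Orient the paths, and guess the set $A$ of their first vertices and the set $Z$ of their last vertices. Initially, the vertices outside $A$ are \emph{fresh}. For each $a\in A$ in turn, put $x=a$ and repeat the following while $x\notin Z$. Branch over the $d$ fresh neighbors of $x$, choosing one as the successor of $x$; if $d=0$, abandon the branch. Then declare all $d$ neighbors non-fresh, and replace $x$ by its successor. At the end, output the visited set if it has the required form.

The true successor of $x$ is always fresh. Indeed, it is not in $A$, and its only neighbors in $P$ are $x$ and possibly its own successor, neither of which was processed earlier. So every set $P$ is found. A step with $d$ branches uses up $d$ fresh vertices, and $d\le3^{d/3}$. By induction on the number of fresh vertices, the search tree has at most $3^{n/3}$ leaves.
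\end{proof}

Fix an admissible class $\cP$ and a large integer $\Delta$. In the rest of this section, constants hidden in $\cO(\cdot)$ depend only on $\cP$, while those in $\cO_\Delta(\cdot)$ may also depend on $\Delta$. Put $b^*=2t+2$ in case (a) and $b^*=\Delta^3$ in case (b). For $W\subseteq V$, let
\[
U(W)=\{v\in V\sm N[W] : v\text{ has fewer than }\Delta^2\text{ neighbors in }V\sm N[W]\}.
\]
The graph $G[U(W)]$ has maximum degree less than $\Delta^2$. The next lemma describes what we guess about a solution.

\begin{lemma}\label{le:structure}
Let $F\subseteq V$ with $G[F]\in\cP$. Then there are sets $W,X\subseteq F$ and $R,P\subseteq F\sm X$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The sets $W$, $X$, $R$ have size $\cO(n/\Delta)$, and $G[P]$ is a disjoint union of $\cO(n/\Delta)$ paths.
\item[\rm(ii)] $F\sm X\subseteq U(W)$.
\item[\rm(iii)] Every component $D$ of $G[F\sm X]$ satisfies $|D|\le\Delta^2$ and $|N(D)\cap X|\le b^*$.
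\item[\rm(iv)] The distinct nonempty sets $N(D)\cap X$, over the components $D$ of $G[F\sm X]$, have total size $\cO(n/\Delta)$. They are exactly the sets $N(K)\cap X$ over the components $K$ of $G[R\cup P]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_0$ be the set of vertices of degree more than $\Delta$ in $G[F]$. By Theorem~\ref{th:minor}, $|X_0|=\cO(n/\Delta)$. Start with $W=\emptyset$. As long as some vertex of $F\sm(X_0\cup N[W])$ has at least $\Delta^2$ neighbors outside $N[W]$, add it to $W$. Each step enlarges $N[W]$ by at least $\Delta^2$ vertices. Hence $|W|\le n/\Delta^2$ and
\[
|N[W]\cap F|\le(\Delta+1)|W|\le2n/\Delta.
\]
When the process stops, $F\sm(X_0\cup N[W])\subseteq U(W)$.

Let $X_1$ be the union of $X_0$, of $N[W]\cap F$, and of the set given by Theorem~\ref{th:minor} for $G[F]$ and $q=\Delta^2$. Then $|X_1|=\cO(n/\Delta)$. In case (b) put $X=X_1$. Every component of $G[F\sm X]$ has at most $\Delta^2$ vertices, each with at most $\Delta$ neighbors in $F$, so (iii) holds.

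In case (a), take a rooted tree decomposition of $G[F]$ of width at most $t$. For each vertex of $X_1$ mark one node whose bag contains it, and close the marked set under least common ancestors. Let $X$ be the union of the marked bags. Then $X\supseteq X_1$ and $|X|\le2(t+1)|X_1|$. The neighbors in $X$ of any component of $G[F\sm X]$ lie in at most two marked bags, so (iii) holds again. In both cases (ii) holds, and the size bound in (iv) follows from Lemma~\ref{le:nbhd}.

It remains to construct $R$ and $P$. For each nonempty set $S$ in (iv), fix one component $D_S$ with $N(D_S)\cap X=S$. For every $x\in S$ choose a neighbor of $x$ in $D_S$ and call it a \emph{terminal}. We grow a connected set $K_S\subseteq D_S$ containing these terminals. Initially $K_S$ is a single terminal, which we put into $R$. While some terminal $y$ is not in $K_S$, take a shortest path $y=y_0,\dots,y_k$ in $G[D_S]$ from $y$ to $N(K_S)$, where $k=0$ is allowed. Add this path to $K_S$, put $y_k$ into $R$, and put $y_0,\dots,y_{k-1}$ into $P$.

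The vertices $y_0,\dots,y_{k-1}$ induce a path and are anticomplete to the previous set $K_S$. Hence $G[P]$ is a disjoint union of paths. Both the number of these paths and $|R|$ are at most $\sum_S|S|$, which proves (i). The sets $K_S$ lie in different components of $G[F\sm X]$, so they are the components of $G[R\cup P]$. Finally,
\[
S\subseteq N(K_S)\cap X\subseteq N(D_S)\cap X=S,
\]
which proves (iv).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
For every admissible class $\cP$ and every $\eps>0$ there is a deterministic algorithm with the following behavior. Given an $n$-vertex graph $G$ and an integer $\ell$, it runs in time $\cO(3^{n/3}2^{\eps n})$ and outputs a list of 3-CNF formulas, each with $\cO(n)$ variables and clauses. Some formula in the list is satisfiable if and only if $G$ has an $\ell$-vertex induced subgraph in $\cP$, and a satisfying assignment yields such a subgraph. The hidden constants depend on $\cP$ and $\eps$.
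\end{theorem}

\begin{proof}
We choose $\Delta$ at the end, depending only on $\cP$ and $\eps$. For every $J$ with at most $b^*$ vertices, the following finite data are built into the algorithm: one representative of each type, the table of $\oplus$ on types, and the type of every $J$-graph with at most $b^*+\Delta^2$ vertices. We fix an order of $V$. Thus for $S\subseteq V$, any graph containing $G[S]$ as an induced subgraph can be viewed as a $G[S]$-graph.

\medskip\noindent\textbf{Step 1: Guessing the attachments.}
Go through all choices of $W,X,R,P$ that obey the bounds of Lemma~\ref{le:structure}(i), with $R\cup P$ disjoint from $X$. By Lemma~\ref{le:paths}, this takes time $3^{n/3}2^{\cO(n\log\Delta/\Delta)}n^{\cO(1)}$. For each choice put
\[
\cE=\{\emptyset\}\cup\{N(K)\cap X : K\text{ is a component of }G[R\cup P]\}.
\]
Discard the choice if some member of $\cE$ has more than $b^*$ vertices, or if $\sum_{S\in\cE}|S|$ exceeds the bound of Lemma~\ref{le:structure}(iv). The sets $R$ and $P$ play no further role.

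\medskip\noindent\textbf{Step 2: Guessing the types.}
For every $S\in\cE$ choose a type $m_S$ of $G[S]$-graphs. For $1\le b\le b^*$ we have $\log\tau(b)=\cO(b\log\Delta)$. In case (a) this holds because $b^*$ is a constant independent of $\Delta$, and in case (b) it follows from \eqref{eq:types}. So the number of choices is
\[
\prod_{S\in\cE}\tau(|S|)\le\tau(0)\cdot2^{\cO(n\log\Delta/\Delta)}.
\]
For each choice, build a graph $\Gamma$ from $G[X]$ by gluing the representative of $m_S$ along $S$, for every $S\in\cE$. This graph has $\cO_\Delta(n)$ vertices. Test in polynomial time whether $\Gamma\in\cP$, and discard the choice if not.

\medskip\noindent\textbf{Step 3: Writing the formula.}
A \emph{candidate} is a nonempty connected set $D\subseteq U(W)\sm X$ with $|D|\le\Delta^2$ and $N(D)\cap X\in\cE$. Since $G[U(W)]$ has bounded degree, there are $\cO_\Delta(n)$ candidates, and each is anticomplete to all but $\cO_\Delta(1)$ of them. The formula has a variable for each candidate, saying whether it is selected. It expresses three conditions.
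\begin{enumerate}
\item The selected candidates are pairwise anticomplete.
\item Their sizes add up to $\ell-|X|$.
\item For every $S\in\cE$, the $\oplus$-sum of the types of the graphs $G[D\cup S]$, over the selected $D$ with $N(D)\cap X=S$, equals $m_S$.
\end{enumerate}

The first condition takes $\cO_\Delta(n)$ clauses. For the second, we add the sizes in a balanced binary tree. Level $i$ has $\cO_\Delta(n/2^i)$ adders on numbers with $\cO_\Delta(i)$ bits, so the circuit has $\cO_\Delta(n)$ gates. For the third, we go through the candidates attached to $S$ and maintain the partial sum. It lies in a monoid of constant size, so each candidate costs $\cO_\Delta(1)$ gates. The standard translation of circuits gives a 3-CNF formula with $\cO_\Delta(n)$ variables and clauses. We output this formula.

\medskip\noindent\textbf{Correctness.}
Consider any selection that satisfies the three conditions, and let $F$ be the union of $X$ and the selected candidates. Then $|F|=\ell$. By the first and third conditions, $G[F]$ is obtained from $G[X]$ by gluing a graph of type $m_S$ along each $S\in\cE$. Replace these graphs one at a time by their representatives. By the definition of types, no replacement changes membership in $\cP$. The final graph is $\Gamma$, so $G[F]\in\cP$.

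Conversely, let $|F|=\ell$ and $G[F]\in\cP$. Take $W,X,R,P$ from Lemma~\ref{le:structure}. This choice survives Step~1, and every component of $G[F\sm X]$ is a candidate. Select exactly these components, and define the types $m_S$ by the third condition. The same replacement argument gives $\Gamma\in\cP$. Hence the corresponding formula is output, and it is satisfiable.

The total running time is $3^{n/3}2^{\cO(n\log\Delta/\Delta)}$ times a polynomial in $n$. It is within the claimed bound once $\Delta$ is large enough.
\end{proof}

Once $\eps$ is fixed, the formulas have linear size. By Theorem~\ref{th:sat}, each can then be solved in time $\cO(2^{\eps n})$, and a satisfying assignment is found by fixing the variables one by one. Since $3^{1/3}<1.4423$, trying all $\ell$ gives the following.

\begin{corollary}[using Theorem~\ref{th:sat}]\label{cor:main}
For every admissible class $\cP$, a maximum induced subgraph belonging to $\cP$ can be found in time $\cO(1.4423^n)$. In particular, this holds for graphs of treewidth at most $t$, for planar graphs, and for $H$-minor-free graphs, where $t$ and $H$ are fixed.
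\end{corollary}

If the 3-SAT algorithm is randomized with bounded error, then repeating each call $\cO(n)$ times gives a bounded-error algorithm with the same time bound.

\section{An algorithm without satisfiability}\label{sec:packing}

In this section we cut the solution into pieces of size at most $\eps n$ and assemble them by branching with memoization. Let $\varphi=(1+\sqrt5)/2<1.6181$.

We first treat an abstract packing problem. Let $G$ have at most $n$ vertices, and let $M$ be a finite commutative monoid, written additively, whose addition takes polynomial time. For each nonempty connected set $D$ with $|D|\le\eps n$ we are given a possibly empty set of \emph{labels} $\lambda(D)\subseteq M$. A \emph{packing} is a family of pairwise anticomplete sets of this kind, with one label chosen for each. Its \emph{value} is the sum of the chosen labels. Let $\val(U)\subseteq M$ be the set of values of the packings contained in $U$.

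\begin{lemma}\label{le:packing}
For fixed $0<\eps\le1/2$, the set $\val(V)$ can be computed in time
\[
\varphi^n\,2^{\cO(\eps\log(1/\eps)n)}\,|M|^2\,n^{\cO(1/\eps)}.
\]
\end{lemma}

\begin{proof}
Let $\core(U)$ be the union of the components of $G[U]$ with more than $\eps n$ vertices. Then
\begin{equation}\label{eq:split}
\val(U)=\val(\core(U))+\val(U\sm\core(U)),
\end{equation}
where $+$ denotes the set of all sums. We compute the second term one component at a time, by trying each of the at most $2^{\eps n}$ subsets of the component as the union of a packing.

Fix an order of $V$. We have $\val(\emptyset)=\{0\}$. For a nonempty set $B$ with first vertex $v$,
\begin{equation}\label{eq:branch}
\val(B)=\val(B\sm\{v\})\ \cup\ \bigcup_D\bigl(\lambda(D)+\val(B\sm N[D])\bigr),
\end{equation}
where $D$ ranges over the connected subsets of $B$ that contain $v$ and have size at most $\eps n$.

Starting from $V$, we apply \eqref{eq:split} and \eqref{eq:branch} alternately. We store $\val(B)$ for every core $B$ that occurs, so that each core is processed once. The work per core is $\binom n{\le\eps n}2^{\eps n}|M|^2n^{\cO(1)}$. It remains to show that only $\varphi^nn^{\cO(1/\eps)}$ distinct cores occur.

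Fix a core $B$ and a sequence of branches leading to it. Let $L$ be the union of the sets $D$ chosen along this sequence. Let $Y$ be the set of the other vertices removed by \eqref{eq:branch}: the deleted first vertices, and the neighbors of each chosen $D$ in the core current at that time. The sets $L$, $Y$, $B$ are disjoint. Neither a chosen set nor a component split off by \eqref{eq:split} has a neighbor in a later core. Hence $N(B)\subseteq Y$.

Give a binary string with $a$ ones and $z$ zeros the weight $2a+z$. By the Fibonacci recurrence, there are $\cO(\varphi^n)$ strings of weight at most $n$. We describe $B$ by such a string, in one of two ways.

Suppose first that $|L|\le|B|$. We encode the sequence of branches. For a deleted first vertex we write $0$. For a chosen set $D$ we write $1$ for its vertex $v$ and then explore $D$ from $v$. That is, we repeatedly take the first unexamined vertex of the current core that is adjacent to the known part of $D$, and write $1$ if it belongs to $D$ and $0$ otherwise. This string determines $B$. Its weight is $2|L|+|Y|\le|L|+|B|+|Y|\le n$.

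Suppose now that $|B|<|L|$. The graph $G[B]$ has fewer than $1/\eps$ components. We specify one vertex of each, in one of $n^{\cO(1/\eps)}$ ways, and explore $B$ from these vertices in $G$ in the same manner. The resulting string has weight at most $2|B|+|N(B)|\le|B|+|L|+|Y|\le n$.
\end{proof}

\begin{theorem}\label{th:golden}
Let $t=t(n)=o(\sqrt n)$. Given an $n$-vertex graph $G$ and an integer $\ell$, one can decide in time $\cO(1.6181^n)$ whether $G$ has an $\ell$-vertex induced subgraph of treewidth at most $t$, and find one if it exists.
\end{theorem}

\begin{proof}
Fix a small constant $\eps>0$. A \emph{frame} consists of the following.
\begin{itemize}
\item A set $X\subseteq V$ with $|X|\le(2/\eps+2)(t+1)$, and a supergraph $\Gamma$ of $G[X]$ with vertex set $X$.
\item A tree decomposition of $\Gamma$ with bags $X_1,\dots,X_k$, where $k\le4/\eps+4$, such that adjacent bags intersect in a clique of $\Gamma$ and $\tw(\Gamma[X_i])\le t$ for all $i$.
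\item Disjoint sets $R_1,\dots,R_k\subseteq V\sm X$, each of size at most $(t+1)^2$.
\end{itemize}
The treewidth of an $N$-vertex graph can be computed in time $\cO(2^N)$ \cite{FV12}. Since $t^2=o(n)$, all frames can be listed in time $2^{o(n)}$.

\medskip\noindent\textbf{Step 1: The packing problem of a frame.}
Let $G^+$ be $G$ together with the edges of $\Gamma$. For $D\subseteq V\sm X$ put $S(D)=N_G(D)\cap X$. We say that
\begin{itemize}
\item $D$ is \emph{pendant} if $S(D)$ is a clique of $\Gamma$ and $\tw(G^+[D\cup S(D)])\le t$;
\item $D$ \emph{fits} bag $i$ if $\emptyset\ne R_i\subseteq D$, $S(D)\subseteq X_i$, and $\tw(G^+[D\cup X_i])\le t$.
\end{itemize}
Let $G'$ be obtained from $G\sm X$ by turning every $R_i$ into a clique. A connected set $D$ of $G'$ with $|D|\le\eps n$ gets the label $(|D|,\emptyset)$ if it is pendant, and the label $(|D|,\{i\})$ if it fits bag $i$. Labels are added by summing the first entries, truncated at $n+1$, and uniting the second entries. This monoid has $\cO(n)$ elements.

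All labels can be computed in time $\binom n{\le\eps n}2^{\eps n+o(n)}$. We apply Lemma~\ref{le:packing} to $G'$, and accept if for some frame there is a packing whose value has first entry $\ell-|X|$. For small $\eps$ the total time is $\cO(1.6181^n)$. The packing itself is recovered by tracing back through the stored tables.

\medskip\noindent\textbf{Step 2: A packing gives a solution.}
Let $F$ be the union of $X$ and the members of a packing. At most one member fits bag $i$, because such a member contains $R_i\neq\emptyset$. Add each member labeled with $\{i\}$ to the bag $X_i$. Every bag now induces a subgraph of $G^+$ of treewidth at most $t$, and adjacent bags still intersect in cliques. The remaining members are pendant, so they too are attached along cliques. Gluing graphs of treewidth at most $t$ along cliques gives a graph of treewidth at most $t$. Hence $\tw(G[F])\le\tw(G^+[F])\le t$.

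\medskip\noindent\textbf{Step 3: A solution gives a packing.}
Let $(T,\beta)$ be a rooted tree decomposition of $G[F]$ of width at most $t$. Let $H$ be the graph on $F$ in which two vertices are adjacent when they share a bag. Then $\tw(H)\le t$.

Repeatedly choose a lowest node whose subtree has, in its bags, more than $\eps n$ vertices lying in no marked bag. Mark this node and disregard its subtree from then on. No vertex is counted in two rounds, so fewer than $1/\eps$ nodes are marked. Mark also the root, and close the marked set under least common ancestors. Let $X$ be the union of the marked bags, and put $\Gamma=H[X]$. For every component $Q$ of unmarked nodes, the bags of $Q$ contain at most $\eps n$ vertices outside $X$. The vertices of $X$ in these bags also lie in the bags of the at most two marked nodes adjacent to $Q$.

Call a pair $y,y'$ of marked nodes a \emph{link} if $y$ is the nearest marked proper ancestor of $y'$. The tree decomposition of the frame has the bag $\beta(y)$ for each marked node $y$. For each link it has the bag $\beta(y)\cup\beta(y')$, placed between $\beta(y)$ and $\beta(y')$. This decomposition has the required properties.

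Let $D$ be a component of $G[F\sm X]$. All bags meeting $D$ belong to a single component $Q$ of unmarked nodes. If $S(D)$ is a clique of $\Gamma$, then $D$ is pendant, since $G^+[F]$ is a subgraph of $H$. Otherwise two vertices $u,u'\in S(D)$ share no bag. Then $Q$ is adjacent to both nodes of a link $y,y'$, and we may assume that $u\in\beta(y)$ and $u'\in\beta(y')$.

The nodes whose bags meet $D$ form a subtree. It intersects the two disjoint subtrees of nodes whose bags contain $u$ and $u'$, respectively. So it includes the last node on the path from $y$ to $y'$ whose bag contains $u$. There are at most $t+1$ choices for $u$, and a bag meets at most $t+1$ components. Thus each link has at most $(t+1)^2$ non-pendant components.

For the bag $X_i$ of a link, let $Z_i$ be the union of these components, and let $R_i$ contain one vertex from each of them. For the other bags put $R_i=\emptyset$. Every nonempty $Z_i$ is connected in $G'$, has at most $\eps n$ vertices, and fits bag $i$. The nonempty sets $Z_i$ and the pendant components form a packing in $G'$ with union $F\sm X$.
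\end{proof}

\section{Induced subgraph isomorphism}\label{sec:iso}

Lemma~\ref{le:packing} also applies when the subgraph is prescribed. We do not use the dynamic programming of \cite{FV10} for this problem. Its matching step sends different components of the pattern to different components of the host, although several of the former may lie in one of the latter. Indeed, the problem encodes \textsc{3-Partition} already when both graphs are disjoint unions of paths, and such graphs have only $\cO(n)$ potential maximal cliques.

\begin{theorem}\label{th:iso}
Fix $h$. Given an $n$-vertex graph $G$ and a $K_h$-minor-free graph $H$, one can decide in time $\cO(1.6181^n)$ whether $G$ has an induced subgraph isomorphic to $H$.
\end{theorem}

\begin{proof}
We may assume that $H$ has at most $n$ vertices. Fix a small $\eps>0$. By Theorem~\ref{th:minor}, there is a set $X\subseteq V(H)$ of size $\cO(\sqrt n)$ such that every component of $H\sm X$ has at most $\eps n$ vertices. We find $X$ by exhaustive search and guess an isomorphism $\mu$ from $H[X]$ onto an induced subgraph of $G$. Both steps take time $2^{o(n)}$.

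Color each vertex of $H\sm X$ by its set of neighbors in $X$. Color each vertex $v$ of $G\sm\mu(X)$ by $\mu^{-1}(N(v)\cap\mu(X))$. Group the components of $H\sm X$ into \emph{kinds} according to color-preserving isomorphism, and let $a_j$ be the number of components of kind $j$. A connected set of $G\sm\mu(X)$ gets the $j$th unit vector as its label if it is of kind $j$. Each such test takes time $2^{o(n)}$ \cite{BL}. The map $\mu$ extends to an induced copy of $H$ if and only if $G\sm\mu(X)$ has a packing of value $a=(a_j)_j$.

As the monoid $M$ we take the integer vectors between $0$ and $a$, with one absorbing element for all sums that exceed $a$ in some coordinate. Then $|M|=1+\prod_j(a_j+1)$. There are at most $\eps n$ components with more than $1/\eps$ vertices, so their kinds contribute a factor of at most $2^{\eps n}$.

Consider the smaller components. By Lemma~\ref{le:nbhd}, they have $\cO(\sqrt n)$ distinct neighborhoods $S\subseteq X$. If $|S|<h$, the number of kinds with neighborhood $S$ is bounded in terms of $h$ and $\eps$. If $|S|\ge h$, fewer than $h$ components have neighborhood $S$, since otherwise $H$ would have $K_{h,h}$, and hence $K_h$, as a minor. So the smaller components have $\cO(\sqrt n)$ kinds, which contribute a factor of $2^{o(n)}$.

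Thus $|M|\le2^{\eps n+o(n)}$, and for small $\eps$ Lemma~\ref{le:packing} gives the claimed time.
\end{proof}

\section{Counting potential maximal cliques}\label{sec:pmc}

A \emph{potential maximal clique} of $G$ is a maximal clique of some minimal triangulation of $G$. Bouchitt\'e and Todinca \cite{BT} proved that $\Omega\subseteq V$ is a potential maximal clique if and only if two conditions hold. First, no component $C$ of $G\sm\Omega$ has $N(C)=\Omega$. Second, any two nonadjacent vertices of $\Omega$ lie in $N(C)$ for some component $C$.

\begin{theorem}\label{th:pmc}
For every $m\ge2$ there is a graph with $5m+3$ vertices and at least $8^m-4^m-2^{m+1}$ potential maximal cliques. In terms of the number $n$ of vertices, this is $\Omega(8^{n/5})=\Omega(1.5157^n)$.
\end{theorem}

\begin{proof}
Take three vertices $a,b,c$ and $m$ disjoint gadgets. Each gadget consists of a triangle $xyz$ and two further vertices $y',z'$, with the edges $xa$, $yy'$, $y'b$, $zz'$, $z'c$. Its \emph{legs} are $\{x\}$, $\{y,y'\}$, and $\{z,z'\}$, and they belong to $a$, $b$, and $c$, respectively.

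Form $\Omega$ by leaving one leg of every gadget uncut and taking one vertex from each of the other two legs. There are $4+2+2=8$ choices per gadget. The graph $G\sm\Omega$ has exactly three components, containing $a$, $b$, and $c$. Every vertex of $\Omega$ has neighbors in exactly two of them: the one its own leg belongs to, and the one the uncut leg of its gadget belongs to. Hence any two vertices of $\Omega$ have neighbors in a common component.

If two gadgets leave different legs uncut, then all three pairs of components occur in this way. In that case no component is adjacent to all of $\Omega$, and $\Omega$ is a potential maximal clique. Only $4^m+2\cdot2^m$ choices leave the same leg uncut in every gadget.
\end{proof}

\section{Conclusion and open questions}

For fixed $t$, we have lowered the base for finding a maximum induced subgraph of treewidth at most $t$ from $1.7347$ to $1.6181$ unconditionally, and to $1.4423$ given subexponential 3-SAT. The latter bound also holds for every proper minor-closed class.

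The natural goal is now time $2^{o(n)}$ for every fixed $t$, and we have not reached it. In the proof of Theorem~\ref{th:main}, everything except the choice of the paths costs a factor of only $2^{\eps n}$. The paths serve one purpose, which is to tell us which vertices of $X$ are linked. Can this be avoided? A test case is to connect many prescribed pairs of vertices by pairwise anticomplete paths in a graph of bounded degree. We do not know whether subexponential 3-SAT gives a subexponential algorithm for this problem.

Theorem~\ref{th:golden} requires $t=o(\sqrt n)$, while the algorithm of \cite{FV10} beats exhaustive search for all $t=o(n/\log n)$. We have no improvement in the remaining range. Nor do our methods speed up the computation of treewidth itself. For that problem it would be useful to locate the growth rate of the number of potential maximal cliques, which is now known to lie between $1.5157$ and $1.7347$.

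\end{document}
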